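\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,geometry}
\newcommand{\dd}{\mathrm d}
\newcommand{\R}{\mathbb R}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\Scal}{\operatorname{Scal}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\Lie}{\mathcal L}
\renewcommand{\Re}{\operatorname{Re}}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\title{Every closed almost contact manifold admits an $\eta$-Einstein structure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that every almost contact structure on a closed manifold is homotopic to an $\eta$-Einstein almost contact metric structure.
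More generally, every closed manifold of dimension $n\geq3$ has a smooth metric whose Ricci tensor has, at each point, an eigenvalue of multiplicity at least $n-1$.
The main step is a gluing theorem: any two compact Einstein manifolds with diffeomorphic boundaries can be joined by an $\eta$-Einstein neck.
We obtain it by showing that the $\eta$-Einstein equation, regarded as an evolution equation with one scalar control, is exactly controllable.
\end{abstract}

\noindent\textbf{Keywords.} Almost contact metric manifold; $\eta$-Einstein metric; quasi-Einstein metric; gluing; exact controllability.

\medskip
\noindent\textbf{2020 Mathematics Subject Classification.} Primary 53C25; Secondary 53D15, 35A10, 93B05.

\tableofcontents

\section{Introduction}
An almost contact metric (ACM) structure $(\varphi,\xi,\eta,g)$ on $M$ is \textbf{$\eta$-Einstein} if
\begin{equation}\label{eq:etaE}
\Ric=ag+b\,\eta\otimes\eta,\qquad a,b\in C^\infty(M).
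\end{equation}
The starting point of Matsuno's paper \cite{Ma26} is the question of which ACM manifolds satisfy this condition.

The known answers concern special classes.
The Sasakian case is treated in \cite{BGM}, and contact metric three-manifolds were classified by Blair, Koufogiorgos and Sharma \cite{BKS}.
Olszak \cite{Ol} computed the Ricci tensor of normal ACM three-manifolds.
Matsuno showed that the compact normal $\eta$-Einstein three-manifolds are $\beta$-Kenmotsu or homothetic to Sasakian manifolds \cite{Ma25}, and then classified the noncompact ones with complete $\xi$ \cite{Ma26}.
Without the tensor $\varphi$, equation \eqref{eq:etaE} is studied under the name quasi-Einstein, following Chaki and Maity \cite{CM}.
As far as we know, no general existence theorem for \eqref{eq:etaE} on closed manifolds has been available in either setting.

Here we settle the existence problem for closed manifolds, in every dimension and with no integrability assumption.
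There is no obstruction.

\subsection{Summary of the results}
Metrics are smooth unless stated otherwise.

\begin{theorem}\label{thm:A}
Every almost contact structure on a closed manifold of dimension $2k+1\geq3$ is homotopic to one which underlies an $\eta$-Einstein ACM structure.
\end{theorem}

For example, every homotopy class of oriented plane fields on a closed oriented three-manifold contains the field $\ker\eta$ of an $\eta$-Einstein structure.
Theorem~\ref{thm:A} follows from a Riemannian statement, which also holds in even dimensions.

\begin{theorem}\label{thm:B}
Let $M$ be a closed connected manifold of dimension $n\geq3$.
\begin{enumerate}
\item[\textup{(i)}] There are a metric $g$ and a function $a\in C^\infty(M)$ such that $\Ric-ag$ has rank at most one at every point. The metric is Ricci-flat outside a tubular neighborhood of a closed hypersurface.
\item[\textup{(ii)}] Let $\xi_0$ be a nowhere-vanishing vector field, and assume that $M$ is orientable if $n=3$. Then $g$ can be chosen to satisfy \eqref{eq:etaE} with $\eta=g(\xi,\cdot)$, where $\xi$ is a unit vector field homotopic to $\xi_0$.
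\end{enumerate}
\end{theorem}

Rank one cannot be improved to rank zero in general, since $S^1\times S^2$ and $S^1\times S^3$ have no Einstein metrics \cite[Chapters 1 and 6]{Be}.
Part (i) shows that the obstructions to Einstein metrics in dimensions three and four all disappear when a single Ricci eigenvalue is allowed to differ from the others.

The main step is the following gluing theorem. It assumes no relation between the two boundary metrics, the two second fundamental forms, or the two Einstein constants.

\begin{theorem}\label{thm:C}
Let $N_1,N_2$ be compact Einstein manifolds of dimension $n\geq3$, and let $M=N_1\cup N_2$ be obtained from any diffeomorphism $\partial N_1\to\partial N_2$.
After removing arbitrarily thin collars from $N_1$ and $N_2$, their metrics extend to a metric on $M$ which satisfies \eqref{eq:etaE} on the connecting region $\Sigma\times[0,1]$. Here $\eta$ is dual to a unit vector field transverse to the slices.
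\end{theorem}

The nearest general results that we know are of a different kind.
Lohkamp \cite{Lo} solved the inequality $\Ric<0$ on every closed manifold of dimension at least three, whereas \eqref{eq:etaE} is a system of equations.
Equation \eqref{eq:etaE} is the Riemannian Einstein equation for a perfect fluid with no equation of state.
Perfect fluids have been glued at the level of the constraint equations \cite{IMP}, whereas we solve the full system.

We write the metric as $\dd u^2+h(u)$ and use the one free function in \eqref{eq:etaE} as a control.
Section~\ref{sec:approx} steers the second fundamental form approximately to any value.
Section~\ref{sec:exact} removes small errors exactly.
Section~\ref{sec:closed} combines the two by a reflection argument and proves the theorems.

Several ingredients are borrowed.
We control along a specially chosen trajectory, as in Coron's return method \cite{Co}, and on a sequence of shrinking intervals, as Lebeau and Robbiano do \cite{LR}.
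Cauchy--Kovalevskaya theory is used for control problems in \cite{LaR}.
Quadratic effects of oscillations are used for gluing in \cite{CR}.
The algebraic solution of the linearized embedding equation is Nash's \cite{Na56}.

\section{Preliminaries}
\subsection{The $\eta$-Einstein condition as an evolution equation}
Let $\Sigma$ be a closed real analytic manifold of dimension $m=n-1\geq2$.
For $g=\dd u^2+h(u)$, put $K=\frac12h'$, $H=\tr_hK$ and $K^2=Kh^{-1}K$, where a prime denotes $\partial_u$.
Let $G=\Ric-\frac12\Scal\cdot g$. The Gauss, Codazzi and Riccati equations give
\begin{align}
G(\partial_u,\partial_u)&=Q:=\tfrac12(H^2-|K|^2-\Scal_h),\notag\\
G(\partial_u,\cdot)|_{T\Sigma}&=f:=\dv_hK-\dd H,\notag\\
\Ric|_{T\Sigma}&=\Ric_h-K'+2K^2-HK,\qquad \Ric(\partial_u,\partial_u)=-H'-|K|^2.\label{eq:ric}
\end{align}
Define $\tau_h(E)=E-\frac{\tr_hE}{m-1}h$ on symmetric tensors. This map is invertible, and $\tau_h(h)=-h/(m-1)$. Equation \eqref{eq:ric} gives
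\begin{gather*}
K'=\mathcal R-\tau_h(G|_{T\Sigma}),\\
\mathcal R:=\tau_h\bigl(\Ric_h+2K^2-HK-\tfrac12(\Scal_h+3|K|^2-H^2)h\bigr).
\end{gather*}

\begin{definition}
A \textbf{neck} is a metric $g=\dd u^2+h(u)$ on $\Sigma\times[u_0,u_1]$, together with smooth functions $p,\beta$ and a smooth family $w(u)$ of one-forms on $\Sigma$, such that
\[
G=pg+\beta\,(\dd u+w)\otimes(\dd u+w).
\]
\end{definition}

The function $\beta$ is unrelated to the trans-Sasakian function of the same name.
A neck satisfies \eqref{eq:etaE} with $\eta=(\dd u+w)/|\dd u+w|$.
In components, the neck equation is
\[
Q=p+\beta,\qquad f=\beta w,\qquad G|_{T\Sigma}=ph+\beta\,w\otimes w.
\]
We solve it in two ways.

First, prescribe a function $p(u)$ of $u$ alone and solve
\begin{equation}\label{eq:I}
h'=2K,\qquad K'=\mathcal R+\frac{p}{m-1}h.
\end{equation}
Then $G|_{T\Sigma}=ph$, and the tangential part of $\dv G=0$ reads $(\sqrt{\det h}\,f)'=0$.
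If $f=0$ initially, we obtain a neck with $w=0$ and $\beta=Q-p$. In this case $\beta$ may vanish or change sign.

Second, prescribe a nowhere-vanishing function $\beta(u,x)$ and solve
\begin{equation}\label{eq:II}
h'=2K,\qquad K'=\mathcal R+\frac{Q-\beta}{m-1}h-\frac{\tau_h(f\otimes f)}{\beta}.
\end{equation}
Every solution is a neck, with $w=f/\beta$ and $p=Q-\beta$.
A solution of \eqref{eq:I} with $f=0$ solves \eqref{eq:II} wherever $\beta\neq0$.
For either system the initial data and the prescribed function determine the Taylor series in $u$. Hence consecutive solutions join smoothly if their prescribed functions do.

\begin{definition}
Let $h,K$ be analytic with $f=0$, and let $p\in\R$.
The analytic solution of \eqref{eq:I} with these data and constant $p$, given by the Cauchy--Kovalevskaya theorem, is a \textbf{standard solution}. Its germ $[h,K,p]$ along the initial slice is a \textbf{standard germ}.
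We write $\mathfrak a\rightsquigarrow\mathfrak b$ if some neck agrees to infinite order with $\mathfrak a$ at its initial slice and with $\mathfrak b$ at its final slice, and $w$ vanishes to infinite order at both.
\end{definition}

The relation $\rightsquigarrow$ is transitive.
The reflection $u\mapsto-u$ sends $\mathfrak a=[h,K,p]$ to $\bar{\mathfrak a}=[h,-K,p]$, and $\mathfrak a\rightsquigarrow\mathfrak b$ implies $\bar{\mathfrak b}\rightsquigarrow\bar{\mathfrak a}$.
If $X$ is a standard solution, we write $X(u)$ for its germ at time $u$. Clearly $X(u)\rightsquigarrow X(u')$ for $u<u'$.

\subsection{Analytic tools}
Fix an analytic metric on $\Sigma$ with Levi-Civita connection $\nabla$, and a complexification of $\Sigma$ with a Hermitian metric.
For small $r$, let $\Sigma_r$ be the $r$-neighborhood of $\Sigma$, and let $\|\cdot\|_r$ be the supremum norm of holomorphic tensors on $\Sigma_r$.
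All our tensors are real on $\Sigma$.
Cauchy's inequality gives $\|\nabla z\|_{s}\leq C(r-s)^{-1}\|z\|_r$ for $s<r$.

We need a quantitative form of the theorem of Nirenberg and Nishida \cite{Ni,Ns}. It is proved in Appendix~\ref{app:CK}.

\begin{lemma}\label{lem:CK}
There are $c,C>0$, depending only on $\Sigma$ and the tensor bundle, with the following property.
Let $0<\sigma<r\leq1$. Let $F(u,x,z,\zeta)$ be piecewise continuous in $u\in[0,T]$ and holomorphic for $x\in\Sigma_r$, $|z|<1$, $|\zeta|<1$. Suppose that
\[
|F|\leq\lambda(u),\qquad |F(u,x,0,0)|\leq\mu(u),\qquad \int_0^T\lambda\leq c\sigma.
\]
Then $z'=F(u,x,z,\nabla z)$, $z(0)=0$, has a solution on $[0,T]\times\Sigma_{r-\sigma}$, and
\[
\|z\|_{r-\sigma}+\|\nabla z\|_{r-\sigma}\leq C\sigma^{-1}\int_0^T\mu .
\]
\end{lemma}

By scaling, the unit ball may be replaced by any fixed smaller ball.
Our equations contain second derivatives of an unknown $y$, so we always include $\nabla y$ among the components of $z$.
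Solutions of equations that are smooth in $u$ are smooth in $u$ on any smaller neighborhood.

We also use the \textbf{analytic embedding theorem} \cite{Na66,GJ}: every analytic Riemannian metric on a closed analytic manifold is a finite sum $\sum_k\dd\phi_k\otimes\dd\phi_k$ with analytic functions $\phi_k$.

\section{Approximate control of the second fundamental form}\label{sec:approx}
In this section we change $K$ to any prescribed tensor while hardly changing $h$.
A short pulse of $\beta$ produces a large exact one-form $f$. We then make $\beta$ small, so that the term $f\otimes f/\beta$ dominates \eqref{eq:II}.

\begin{proposition}\label{prop:approx}
Let $[h_0,K_0,p_0]$ be a standard germ and $K_1$ an analytic symmetric tensor.
For all sufficiently small $r>0$ and every $\varepsilon>0$, there is a neck on $\Sigma\times[0,T]$ which starts at this germ, with $w=0$ near $u=0$, and has the following properties.
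Near $u=T$ it solves \eqref{eq:II} on $\Sigma_r$ with $\beta$ a negative constant, and
\[
\|h(T)-h_0\|_r+\|K(T)-K_1\|_r<\varepsilon .
\]
\end{proposition}

\begin{proof}
Write $\tau_0=\tau_{h_0}$. For a large constant $c_0$, the tensor $\tau_0^{-1}(K_1-K_0)+c_0h_0$ is a metric. By the analytic embedding theorem,
\begin{equation}\label{eq:K1}
K_1=K_0+\sum_{k=1}^q\tau_0(\dd\phi_k\otimes\dd\phi_k)+\frac{c_0}{m-1}h_0
\end{equation}
with analytic $\phi_k$. Put $\phi_0=\phi_{q+1}=0$.
Fix a complex neighborhood on which all these data are holomorphic and bounded, and choose $c_1$ with $\Re(c_1+\phi_{k+1}-\phi_k)\geq1$ there.
We shrink this neighborhood a fixed number of times, by fixed amounts. All $O$-terms refer to a parameter $L\to\infty$.

For a function $P(u,x)$ chosen below, set $\widetilde K=K-Ph/(m-1)$. Then
\[
f(h,K)=f(h,\widetilde K)-\dd P .
\]

\medskip\noindent\textbf{Step 1. Lowering the mean curvature.}
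On $[0,L^{-3}]$ solve \eqref{eq:I}, with $P=\int_0^up$. Choose $p=O(L^4)$ such that $p=p_0$ near $0$, $p=L^4$ near $L^{-3}$, and
\[
P(L^{-3})=c_0-(q+1)c_1L .
\]
Then $P=O(L)$ and $\widetilde K'=\mathcal R-2PK/(m-1)$.
Write $h=h_0+L^{-1}y$ and $\widetilde K=K_0+S$.
The system for $z=(y,\nabla y,S)$ satisfies the bound of Lemma~\ref{lem:CK} with $\lambda=O(L^2)$. So the solution exists and $z=O(L^{-1})$.
Denote the final values of $h,\widetilde K$ by $h^1,\widetilde K^1$.
The solution can be continued for a further time $L^{-6}$ with $p=L^4$, and there $\beta=Q-p=-L^4+O(L^2)$.

\medskip\noindent\textbf{Step 2. Choice of $\beta$.}
From $u=L^{-3}$ on, we solve \eqref{eq:II} with $\beta=-B$, and we continue $P$ by $P'=B$.
We use consecutive intervals
\[
J,\ J_0,\ I_1,\ J_1,\ \dots,\ I_q,\ J_q,\qquad |J|=L^{-6},\quad |J_k|=L^{-4},\quad |I_k|=L^{-3}.
\]
On $J$, let $B$ pass smoothly, by convex interpolation, from the function $-\beta$ of Step 1 to the constant $L^{-1}$. After $J$, set
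\[
B=L^{-1}+L\sum_{k=0}^q\chi_k(u)\,(c_1+\phi_{k+1}-\phi_k),
\]
where $\chi_k\geq0$ is supported in the interior of $J_k$ and has integral one.
Then $\Re B\geq L^{-1}$ and $P=O(L)$ throughout.
On $I_k$ we have $B=L^{-1}$ and $\dd P=L\,\dd\phi_k+O(1)$.
At the final time $T$ we have $P=c_0+O(L^{-2})$.

\medskip\noindent\textbf{Step 3. The solution.}
Equation \eqref{eq:II} becomes
\[
\widetilde K'=\mathcal R+\frac{Qh-2PK}{m-1}+\frac{\tau_h(f\otimes f)}{B}.
\]
Let $\theta_k$ increase linearly from $0$ to $1$ on $I_k$ and be constant on each side. Write
\[
h=h^1+L^{-1}y,\qquad \widetilde K=\widetilde K^1+\sum_k\theta_k\,\tau_0(\dd\phi_k\otimes\dd\phi_k)+S .
\]
Suppose that $z=(y,\nabla y,S)$ and $\nabla z$ lie in the unit ball.
On $I_k$ we have $h=h_0+O(L^{-1})$ and $f=-L\,\dd\phi_k+O(1)$. Therefore
\[
\frac{\tau_h(f\otimes f)}{B}=L^3\tau_0(\dd\phi_k\otimes\dd\phi_k)+O(L^2).
\]
The leading term cancels the term containing $\theta_k'=L^3$. Hence the system for $z$ has $\lambda=O(L^2)$ on $I_k$.
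On the other intervals, whose total length is $O(L^{-4})$, it has $\lambda=O(L^3)$.
Thus $\int\lambda=O(L^{-1})$, and Lemma~\ref{lem:CK} gives a solution with $z=O(L^{-1})$.
It is smooth in $u$, because the original equation is.
By \eqref{eq:K1}, its final data are $(h_0,K_1)+O(L^{-1})$.
\end{proof}

\section{Exact control to a standard solution}\label{sec:exact}
We now show that sufficiently small errors can be removed completely.

\begin{proposition}\label{prop:exact}
Let $X$ be a standard solution defined near $[u_0,u_1]$, with data $h_X,K_X,\beta_X$, and suppose that $\beta_X(u_0)<0$ on $\Sigma$.
For all sufficiently small $r>0$ there is $\varepsilon>0$ with the following property.
Let $(h,K)$ solve \eqref{eq:II} on $\Sigma_r$ for $u$ near $u_0$, with $\beta$ bounded and $\sup\Re\beta<0$. Suppose that at $u_0$
\[
\|h-h_X\|_r+\|K-K_X\|_r<\varepsilon .
\]
Then there is a neck on $\Sigma\times[u_0,u_1]$ which agrees with this solution to infinite order at $u_0$ and equals $X$ near $u_1$.
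\end{proposition}

The proof occupies this section. We work in a small interval $|u-u_0|\leq\delta_1<u_1-u_0$.

\subsection{The conformal factor as a control}
Let $\mathcal E$ be the bundle of symmetric tensors that are trace-free with respect to $h_X(u_0)$.
Every metric near $h_X(u)$ is uniquely of the form
\[
h=e^{2v}\hat h,\qquad \hat h=h_X+y,\qquad y\in\Gamma(\mathcal E).
\]
Let $\Pi$ be the projection onto $\mathcal E$ along $\hat h$, and let $\hat K,\hat H$ be the quantities belonging to $\hat h$.

Where $\beta\neq0$, the neck equation is $\Ric|_{T\Sigma}=ah+f\otimes f/\beta$ with $a=\Ric(\partial_u,\partial_u)-\beta$.
Applying $\Pi$ and $\tr_h$ and using \eqref{eq:ric}, we obtain the equivalent pair
\begin{gather*}
y''=\Pi\bigl(-h_X''+2e^{-2v}\Ric_h+4\hat K^2-2(\hat H+mv')\hat K\bigr)-\frac{2e^{-2v}}{\beta}\Pi(f\otimes f),\\
m\beta-\frac{|f|^2}{\beta}=m\Ric(\partial_u,\partial_u)-\tr_h(\Ric|_{T\Sigma}).
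\end{gather*}
Along $X$ we have $f=0$, so the Jacobian of this pair with respect to $(y'',\beta)$ is triangular and invertible.
The implicit function theorem therefore solves it for $(y'',\beta)$ near $(0,\beta_X)$. Put
\[
\mathbf y=(y,\nabla y,\nabla^2y,y',\nabla y',v,\nabla v,\nabla^2v).
\]
The resulting equation has the form
\begin{equation}\label{eq:III}
y''=\mathcal A(\mathbf y)+v'\mathcal B(\mathbf y)+\omega\,\Pi(f\otimes f),\qquad f=-(m-1)\,\dd v'+\mathcal C(\mathbf y).
\end{equation}
Here $\mathcal A,\mathcal B,\mathcal C$ are holomorphic in $(u,x,\mathbf y)$, and $\mathcal A=\mathcal C=0$ at $\mathbf y=0$.
The scalar $\omega=-2e^{-2v}/\beta$ is holomorphic in $(u,x,\mathbf y,v',\dd v',v'')$, and it equals $-2/\beta_X$ when the last four arguments vanish.
For any small prescribed $v$, a small solution of \eqref{eq:III} is a neck.

We shall use the quadratic term $\dd v'\otimes\dd v'$.
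Choose an analytic map $\Phi^0$ from $\Sigma$ to a Euclidean space whose first and second derivatives are linearly independent at every point. An analytic embedding followed by the Veronese map has this property.
Scale it so that $\dd\Phi^0\cdot\dd\Phi^0<h_X(u)$.
Apply the analytic embedding theorem to the metric
\[
\dd\theta^2+h_X(u_0+\delta_1\sin\theta)-\dd\Phi^0\cdot\dd\Phi^0
\]
on $\Sigma\times S^1$, and restrict to slices.
We obtain maps $\Phi(u)=(\Phi^0,\Phi^1(u)):\Sigma\to\R^q$, holomorphic and bounded on a neighborhood independent of $u$, with
\begin{equation}\label{eq:Phi}
\dd\Phi(u)\cdot\dd\Phi(u)=h_X(u).
\end{equation}
For a symmetric tensor $E$, let $\psi^0$ be the pointwise solution of least norm of $\psi^0\cdot\dd\Phi^0=0$, $\psi^0\cdot\nabla^2\Phi^0=-E/2$. Put $\psi(E)=(\psi^0,0)$.
The map $\psi$ is an analytic bundle homomorphism. Differentiating the first equation gives Nash's identity
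\begin{equation}\label{eq:psi}
\dd\Phi\cdot\dd\psi(E)+\dd\psi(E)\cdot\dd\Phi=E .
\end{equation}
From now on $r$ is so small that all these objects are holomorphic and bounded on $\Sigma_r$, and $\sup\Re\beta_X<0$ there.

\subsection{One correction}
\begin{lemma}\label{lem:stage}
For each real $\nu\geq3$ there is $\delta(\nu)>0$ with the following property.
Let $\delta\leq\delta(\nu)$, $\sigma=(\log\delta)^{-2}$, $s\in[r/4,r]$ and $u_*\in[u_0+2\delta,u_0+\delta_1]$.
Suppose that data $y^0,y^1$ at time $u_*-2\delta$ satisfy
\begin{equation}\label{eq:in}
\|y^0\|_s\leq\delta^{2\nu+1/2},\qquad\|y^1\|_s\leq\delta^{2\nu-1/2}.
\end{equation}
Then there is a control $v$, compactly supported in $u\in(u_*-2\delta,u_*-\delta)$, for which \eqref{eq:III} has a solution on this interval with initial values $(y,y')=(y^0,y^1)$. In the norm $\|\cdot\|_{s-\sigma}$,
\begin{gather}
\|\partial_u^iv\|\leq\delta^{\nu-i-1}\quad(0\leq i\leq\nu),\qquad\|y\|+\|y'\|\leq\delta^{\nu-1},\label{eq:during}\\
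\|y(u_*-\delta)\|\leq\delta^{2\nu+7/8},\qquad\|y'(u_*-\delta)\|\leq\delta^{2\nu-1/8}.\label{eq:out}
\end{gather}
\end{lemma}

\begin{proof}
In this proof $O(\delta^a)$ denotes a bound $C\sigma^{-C}\delta^a$, where $C$ may depend on $\nu$ but not on $\delta,s,u_*$ or the data.
In Steps 1--3 the bounds hold on $\Sigma_{s-\sigma/2}$. By Cauchy's inequality they also hold for any fixed number of $x$-derivatives.
Let $t=(u-u_*+2\delta)/\delta\in[0,1]$.

\medskip\noindent\textbf{Step 1. The control.}
Fix an integer $N\geq\nu$. Choose functions $\chi_{ik}(t)$, for $i=1,2$ and $1\leq k\leq q$, with pairwise disjoint supports such that
\begin{itemize}
\item $\chi_{ik}$ is the $N$-th derivative of a function in $C_c^\infty(0,1)$;
\item $(\dd\chi_{ik}/\dd t)^2$ has integral one and is even about $t=i/3$.
\end{itemize}
For instance, differentiate $N$ times a pair of small bumps placed symmetrically about $i/3$.
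Put $\kappa=-2(m-1)^2/\beta_X(u_*)$. For sections $E_1,E_2$ of $\mathcal E$ that are bounded on $\Sigma_s$, define
\[
\phi^i=\Phi(u_*)+\delta^{1/2}\psi(E_i/\kappa),\qquad v=\delta^\nu\sum_{i,k}\chi_{ik}(t)\,\phi^i_k .
\]
Then $\partial_u^jv=O(\delta^{\nu-j})$. Moreover $v=\partial_u^NV$, where $V$ is compactly supported in time and $\partial_u^jV=O(\delta^{\nu+N-j})$.
Let $\Pi_*$ be the projection onto $\mathcal E$ along $h_X(u_*)$. By \eqref{eq:Phi} and \eqref{eq:psi},
\begin{equation}\label{eq:gram}
\kappa\,\Pi_*\sum_k\dd\phi^i_k\otimes\dd\phi^i_k=\delta^{1/2}E_i+O(\delta).
\end{equation}

\medskip\noindent\textbf{Step 2. The quadratic response cancels the data.}
Let $y_2$ solve $y_2''=\kappa\,\Pi_*(\dd v'\otimes\dd v')$ with initial values $y^0,y^1$.
Then $y_2=O(\delta^{2\nu})$ and $y_2'=O(\delta^{2\nu-1})$.
The supports of the $\chi_{ik}$ are disjoint, so \eqref{eq:gram} gives, at $t=1$,
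\begin{align*}
y_2'&=y^1+\delta^{2\nu-1/2}(E_1+E_2)+O(\delta^{2\nu}),\\
y_2&=y^0+\delta y^1+\delta^{2\nu+1/2}\bigl(\tfrac23E_1+\tfrac13E_2\bigr)+O(\delta^{2\nu+1}).
\end{align*}
Choose $E_1,E_2$ so that the explicit terms cancel. By \eqref{eq:in}, their norms on $\Sigma_s$ are bounded by an absolute constant.

\medskip\noindent\textbf{Step 3. The linear response leaves almost no trace.}
The linear part of \eqref{eq:III} is
\begin{equation}\label{eq:lin}
y''-L_1y'-L_0y=M_1\,\partial_u^{N+1}V+M_0\,\partial_u^NV,
\end{equation}
where $L_j,M_j$ are differential operators in $x$ with coefficients analytic in $u$.
If $D(u)$ is another such operator, then substituting $y=D\,\partial_u^jV$ in the left side gives $D\,\partial_u^{j+2}V$ plus terms with fewer time derivatives of $V$.
We can therefore choose $D_{N-1},\dots,D_0$ in turn so that
\[
y_1=\sum_{j=0}^{N-1}D_j(u)\,\partial_u^jV
\]
solves \eqref{eq:lin} up to terms involving only $V$ and $V'$.
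These terms are $O(\delta^{\nu+N-1})$, hence $O(\delta^{2\nu-1})$.
The tensor $y_1$ vanishes near $t=0$ and $t=1$, and $y_1=O(\delta^{\nu+1})$, $y_1'=O(\delta^\nu)$.

Substitute $y_1+y_2$ into \eqref{eq:III}. We have
\[
\mathbf y=O(\delta^\nu),\qquad v',\dd v'=O(\delta^{\nu-1}),\qquad v''=O(\delta^{\nu-2}).
\]
The nonlinear part of $\mathcal A(\mathbf y)+v'\mathcal B(\mathbf y)$ is thus $O(\delta^{2\nu-1})$. So is the contribution of $y_2$ to its linear part.
Since $\nu\geq3$ and $|u-u_*|\leq2\delta$, we have $(m-1)^2\omega=\kappa+O(\delta)$ and $\Pi=\Pi_*+O(\delta)$. Hence
\[
\omega\,\Pi(f\otimes f)=\kappa\,\Pi_*(\dd v'\otimes\dd v')+O(\delta^{2\nu-1}).
\]
It follows that $y_1+y_2$ solves \eqref{eq:III} with error $O(\delta^{2\nu-1})$.

\medskip\noindent\textbf{Step 4. The exact solution.}
Write $y=y_1+y_2+y_3$, and apply Lemma~\ref{lem:CK} to $z=(y_3,\nabla y_3,y_3')$, losing $\sigma/2$ in the radius.
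Here $\lambda$ is bounded by a constant, $\mu=O(\delta^{2\nu-1})$, and the interval has length $\delta\ll\sigma$.
We obtain $y_3'=O(\delta^{2\nu})$, and then $y_3=O(\delta^{2\nu+1})$ by integration.
Thus $y=O(\delta^{2\nu+1})$ and $y'=O(\delta^{2\nu})$ at $t=1$.
For small $\delta$ we have $C\sigma^{-C}\leq\delta^{-1/8}$, which gives \eqref{eq:during} and \eqref{eq:out}.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:exact}}
\noindent\textbf{Step 1. Iteration.}
Decrease $\delta(\nu)$ so that $\delta(\nu)^{1/8}\leq2^{-2\nu-1}$.
Then \eqref{eq:out} implies \eqref{eq:in} for the pair $(\delta/2,\nu')$, whenever $\nu'\leq\nu+\frac18$.

Fix a small $\delta_0\leq\min\{\delta(3),\delta_1/3\}$. Put $\delta_j^*=2^{-j}\delta_0$ and $u_*=u_0+3\delta_0$.
We require $\sum_j(\log\delta_j^*)^{-2}\leq r/4$.
Let $\nu_0=3$. Put $\nu_{j+1}=\nu_j+\frac18$ if $\delta_{j+1}^*\leq\delta(\nu_j+\frac18)$, and $\nu_{j+1}=\nu_j$ otherwise.
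Then $\delta_j^*\leq\delta(\nu_j)$ for all $j$, and $\nu_j\to\infty$.

Suppose that at time $u_0+\delta_0$ the data satisfy \eqref{eq:in} for $(\delta_0,3)$ and $s=r/2$.
Apply Lemma~\ref{lem:stage} successively on the intervals $[u_*-2\delta_j^*,u_*-\delta_j^*]$.
This gives a smooth solution of \eqref{eq:III} on $[u_0+\delta_0,u_*)\times\Sigma_{r/4}$.
By \eqref{eq:during}, $y$, $y'$ and all time derivatives of $v$ are $O(|u-u_*|^k)$ for every $k$.
Differentiating \eqref{eq:III} gives the same for all derivatives of $y$ on smaller neighborhoods.
Hence $h-h_X$, $\beta-\beta_X$ and $w=f/\beta$ vanish to infinite order at $u_*$.
We continue the neck by $X$ for $u\geq u_*$.

\medskip\noindent\textbf{Step 2. Entering the iteration.}
It remains to treat $[u_0,u_0+\delta_0]$. We take $\delta_0$ small enough, relative to $r$, for the two applications of Lemma~\ref{lem:CK} below. This choice does not depend on the given solution.

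First solve \eqref{eq:II}, letting $\beta$ pass from the given function to $\beta_X$ by convex interpolation.
We make this transition on an initial interval so short that it contributes less than $\varepsilon$ to $\int\lambda$ and $\int\mu$.
Apply Lemma~\ref{lem:CK} to the difference from $X$, after subtracting its initial value.
After the transition, $h-h_X$ and its first time derivative are $O(\varepsilon)$ on $\Sigma_{3r/4}$. By the equation, so is its second time derivative on a slightly smaller neighborhood.
Hence the corresponding pair $(v,y)$ solves \eqref{eq:III}.

From time $u_0+\delta_0/2$ on, multiply $v$ by a cutoff which equals one near that time and zero near $u_0+\delta_0$. Solve \eqref{eq:III} with this control.
Lemma~\ref{lem:CK} gives $\|y\|_{r/2}+\|y'\|_{r/2}\leq C\varepsilon$ at $u_0+\delta_0$, where $C$ depends only on $X,r,\delta_0$.
For small $\varepsilon$, the hypothesis of Step 1 holds. \qed

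\section{$\eta$-Einstein metrics on closed manifolds}\label{sec:closed}
\subsection{Necks between arbitrary germs}
\begin{theorem}\label{thm:neck}
For any two standard germs $\mathfrak a,\mathfrak b$ on $\Sigma$, we have $\mathfrak a\rightsquigarrow\mathfrak b$.
\end{theorem}

\begin{proof}
Propositions~\ref{prop:approx} and~\ref{prop:exact} give the following rule.
\begin{quote}
$(*)$ Let $X$ be a standard solution with $\beta_X(u)<0$. If a standard germ $\mathfrak c$ has induced metric $h_X(u)$, then $\mathfrak c\rightsquigarrow X(u')$ for every $u'>u$ in the domain of $X$.
\end{quote}
Indeed, choose $r$ small enough for both propositions, take $\varepsilon$ from Proposition~\ref{prop:exact}, and apply Proposition~\ref{prop:approx} with $K_1=K_X(u)$.

Let $h_0,h_1$ be the induced metrics of $\mathfrak a,\mathfrak b$, and put $h_t=(1-t)h_0+th_1$.
Choose $p$ so large that $\Re(-\frac12\Scal_{h_t}-p)\leq-1$ on a fixed complex neighborhood of $\Sigma$, for all $t\in[0,1]$.
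Let $\mathfrak c_t=[h_t,0,p]$, and let $X_t$ be its standard solution.
This solution is even in $u$, so $X_t(-u)=\overline{X_t(u)}$.
Choose $e=e(t)>0$ such that $X_t$ exists and has $\beta<0$ near $[-2e,2e]$.

\begin{enumerate}
\item We have $X_t(e)\rightsquigarrow X_t(-e)$.
Indeed, $X_t(e)\rightsquigarrow X_t(2e)$ along the solution.
The germs $X_t(2e)$ and $X_t(-2e)$ have the same induced metric, so $(*)$ gives $X_t(2e)\rightsquigarrow X_t(-e)$.

\item For $t'$ near $t$, Proposition~\ref{prop:exact} applies to the solution $X_{t'}$ and gives $\mathfrak c_{t'}\rightsquigarrow X_t(e)$.
By reflection, $X_t(-e)\rightsquigarrow\mathfrak c_{t'}$.

\item Consequently $\mathfrak c_{t'}\rightsquigarrow\mathfrak c_{t''}$ for all $t',t''$ near $t$.
Compactness of $[0,1]$ gives $\mathfrak c_0\rightsquigarrow\mathfrak c_1$.

\item By $(*)$ and item 1, $\mathfrak a\rightsquigarrow X_0(e)\rightsquigarrow X_0(-e)\rightsquigarrow\mathfrak c_0$.
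In the same way $\bar{\mathfrak b}\rightsquigarrow\mathfrak c_1$, and hence $\mathfrak c_1\rightsquigarrow\mathfrak b$.
\end{enumerate}
Items 3 and 4 prove the theorem.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
An Einstein metric is analytic in harmonic coordinates \cite{DK}.
On an analytic manifold, smooth functions and smooth diffeomorphisms between closed manifolds can be $C^1$-approximated by analytic ones, as a consequence of the embedding theorem of \cite{Gr}.
So we may move each boundary slightly inward to an analytic hypersurface, and replace the gluing map by an isotopic analytic diffeomorphism. This does not change the diffeomorphism type of $M$.

Near such a hypersurface an Einstein metric, written in Gaussian coordinates, is a standard solution with $\beta=0$.
Let $u$ increase out of $N_1$ and into $N_2$.
Theorem~\ref{thm:neck} joins the two germs by a neck.
The resulting metric is smooth, and $\beta$ and $w$ extend smoothly by zero.
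The vector field dual to $\dd u+w$ is transverse to the slices.
\end{proof}

\subsection{Decomposition into Ricci-flat pieces}
We need the following auxiliary fact, which is proved in Appendix~\ref{app:skeleton}.

\begin{lemma}\label{lem:skeleton}
Let $M$ be a closed connected manifold of dimension $n\geq3$, and let $Z$ be the $(n-2)$-skeleton of a smooth triangulation. Some neighborhood $O$ of $Z$ carries a Ricci-flat metric.
\end{lemma}

We combine it with the immersion theorem \cite{Ph}: if an $n$-manifold $N$ has no closed component and there is a fiberwise isomorphism $TN\to TN'$, then $N$ immerses in the $n$-manifold $N'$.

Let $N\subset M$ be a compact proper domain with the homotopy type of a complex of dimension at most $n-2$.
By cellular approximation, its inclusion is homotopic to a map into $Z\subset O$. This gives a fiberwise isomorphism $TN\to TO$.
Thus $N$ immerses in $O$ and carries a Ricci-flat metric.
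Likewise, a compact connected orientable three-manifold with nonempty boundary is parallelizable, so it immerses in $\R^3$ and carries a flat metric.

\begin{proof}[Proof of Theorem~\ref{thm:B}]
(i) Choose a handle decomposition of $M$. Let $N_1$ be the union of the handles of index at most one, and let $N_2$ be the closure of its complement.
Viewed upside down, $N_2$ consists of handles of index at most $n-2$.
Both pieces carry Ricci-flat metrics, and Theorem~\ref{thm:C} applies.

(ii) We arrange in addition that $N_1$ is connected and $\chi(N_1)=0$.
If $n=3$, let $N_1$ be an embedded solid torus. Then both pieces carry flat metrics.
If $n\geq4$, take a decomposition with one $0$-handle and $k\geq1$ handles of index one.
Introduce $k-1$ cancelling pairs of handles of indices $2$ and $3$, and include the new $2$-handles in $N_1$.
Then $\chi(N_1)=0$, and both pieces still have the homotopy type of complexes of dimension at most $n-2$.

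By the Poincar\'e--Hopf theorem, $N_1$ has a nowhere-vanishing vector field pointing outward along its boundary.
In all cases $N_1$ has the homotopy type of a complex of dimension at most $n-2$, and $S^{n-1}$ is $(n-2)$-connected. So any two nowhere-vanishing fields on $N_1$ are homotopic.
We may therefore deform $\xi_0$ on $M$ until it is transverse to $\partial N_1$ and points outward.

Insert the neck of Theorem~\ref{thm:C} along $\partial N_1$.
After a further homotopy, $\xi_0=\partial_u$ near the neck.
On the neck, replace it by the field dual to $\dd u+w$. This is a linear homotopy through nowhere-vanishing fields.
Let $\xi$ be the normalization of the resulting field.
Then \eqref{eq:etaE} holds on the neck, and it holds with $a=b=0$ elsewhere.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Up to homotopy, an almost contact structure is a nowhere-vanishing vector field $\xi_0$ together with a complex structure on $TM/\R\xi_0$. In particular, $M$ is orientable.
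Apply Theorem~\ref{thm:B}(ii) on each component.
Carry the complex structure along the homotopy from $\xi_0$ to $\xi$, and identify $TM/\R\xi$ with $\xi^\perp$.
Polar decomposition deforms it to a $g$-orthogonal complex structure.
Extending this by $\varphi\xi=0$ gives the required ACM structure.
\end{proof}

\section{Conclusions and discussions}
On closed manifolds, the $\eta$-Einstein condition imposes no restriction on the topology or on the homotopy class of the almost contact structure.
The rigidity in \cite{BKS,Ma25} therefore depends essentially on the contact metric or normality assumption.
The reason for the flexibility is that one scalar function controls the whole second fundamental form through the quadratic term $f\otimes f/\beta$.

Our structures are in general neither normal nor contact metric.
The coefficient $b$ vanishes on an open set, and the construction uses both signs of $b$.
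The proof does not decide whether $b$ can be taken nowhere zero, or whether the metric can be taken analytic.

\appendix
\section{Proof of the Cauchy--Kovalevskaya lemma}\label{app:CK}
We prove Lemma~\ref{lem:CK} with weighted norms, following the method of Walter \cite{Wa}.
For $s\geq r-\sigma$, put
\[
d(u,s)=r-\frac\sigma4-s-\frac1{4c}\int_0^u\lambda .
\]
We consider only pairs $(u,s)$ with $d>0$. Then $d\leq\sigma$, and $d\geq\sigma/2$ when $s=r-\sigma$.
Since $\partial_ud=-\lambda/4c$,
\[
\int_0^u\lambda d^{-1/2}\leq8c\sigma^{1/2},\qquad
\int_0^u\lambda d^{-3/2}\leq8c\,d^{-1/2},\qquad
\int_0^u\lambda d^{-2}\leq4c\,d^{-1}.
\]
Cauchy's inequality between $s$ and $s+d/2$ shows that a bound $\|z\|_s\leq d^{-\theta}$ for all such $s$ implies $\|\nabla z\|_s\leq Cd^{-\theta-1}$.

Let $\mathcal S$ be the set of $z$, continuous in $u$ and holomorphic in $x$, such that
\[
\|z\|_s\leq\tfrac12,\qquad\|\nabla z\|_s\leq\tfrac12,\qquad\|\nabla^2z\|_s\leq(\sigma d)^{-1/2}.
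\]
It is complete for the norm $|||z|||=\sup d\,(\|z\|_s+\|\nabla z\|_s)$.
Put $F[z]=F(u,x,z,\nabla z)$ and $\mathcal Iz=\int_0^uF[z]$.

For $z\in\mathcal S$, the chain rule and Cauchy's inequality give
\[
\|F[z]\|_s\leq\lambda,\qquad\|\nabla F[z]\|_s\leq C\lambda(\sigma d)^{-1/2},\qquad\|\nabla^2F[z]\|_s\leq C\lambda\sigma^{-1/2}d^{-3/2}.
\]
Integrating, we see that $\mathcal I$ preserves $\mathcal S$ if $c$ is small.

For $z,\tilde z\in\mathcal S$ we have $\|F[z]-F[\tilde z]\|_s\leq C\lambda d^{-1}|||z-\tilde z|||$, and the gradient satisfies the same bound with $d^{-2}$.
Hence $|||\mathcal Iz-\mathcal I\tilde z|||\leq Cc\,|||z-\tilde z|||$, so $\mathcal I$ is a contraction with constant at most $\frac12$ for small $c$.
Its fixed point satisfies $|||z|||\leq2|||\mathcal I0|||\leq C\int\mu$.
Taking $s=r-\sigma$ proves the lemma. \qed

\section{Ricci-flat metrics near a skeleton}\label{app:skeleton}
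We prove Lemma~\ref{lem:skeleton}.
The idea is to approximate the Einstein tensor of a background metric by divergence-free tensors vanishing near $Z$.
We use the gauge of DeTurck \cite{De}. As in localized gluing \cite{Cv}, we rely on the absence of Killing fields.

By Lohkamp's theorem \cite{Lo}, $M$ has a metric $g_0$ with $\Ric<0$.
Generic metrics have no local Killing fields \cite{BCS}. After a perturbation, we may therefore assume that $g_0$ has no nonzero Killing field on a ball $U\Subset M\setminus Z$.
Fix $\ell>n$, and let $\ell'$ be the conjugate exponent.
Let $\mathfrak B$ be a small closed $W^{2,\ell}$-ball of metrics around $g_0$.
We give it the $C^1$ topology, in which it is compact and convex.

\medskip\noindent\textbf{Step 1. Korn's inequality.}
For a $C^1$ metric $g$ on a connected Lipschitz domain $\Omega$ and any ball $U'\subset\Omega$,
\begin{equation}\label{eq:korn}
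\|Y\|_{W^{1,\ell'}(\Omega)}\leq C\bigl(\|\Lie_Yg\|_{L^{\ell'}(\Omega)}+\|Y\|_{L^{\ell'}(U')}\bigr).
\end{equation}
With $\Omega$ in place of $U'$, this follows from the Euclidean Korn inequality \cite{ADM} applied to the one-form $g(Y,\cdot)$.
Rellich's theorem then reduces \eqref{eq:korn} to unique continuation for Killing fields, which follows from the Euclidean inequality on small balls.
The constant is locally uniform for $g$ in $C^1$.
If $U\subset\Omega$ and $g\in\mathfrak B$, the last term in \eqref{eq:korn} can be dropped, by the choice of $U$.

Call a connected smooth domain $\Omega$ \emph{admissible} if $U\subset\Omega\Subset M\setminus Z$. Such domains exhaust the connected set $M\setminus Z$.
On symmetric tensors define
\[
D_{g,\Omega}:L^\ell(\Omega)\to W^{1,\ell'}(\Omega)^*,\qquad (D_{g,\Omega}T)(Y)=\int_\Omega\langle T,\Lie_Yg\rangle_g\,\dd v_g .
\]
This operator is surjective, since its adjoint is bounded below. It depends continuously on $g\in\mathfrak B$ in operator norm.
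Elements of its kernel, extended by zero, are $g$-divergence-free on $M$.

\medskip\noindent\textbf{Step 2. Density.}
For each $g\in\mathfrak B$, the union of the spaces $\ker D_{g,\Omega}$ is dense in the $g$-divergence-free symmetric $L^\ell$ tensors on $M$.

To prove this, let $k\in L^{\ell'}(M)$ annihilate the union.
By the closed range theorem, $k=\Lie_Yg$ on each admissible $\Omega$ for a unique $Y$.
So $k=\Lie_Yg$ on $M\setminus Z$, with $Y\in W^{1,\ell'}_{\rm loc}(M\setminus Z)$.
Apply \eqref{eq:korn} to homothetic copies of an $n$-simplex $\Delta$ which increase to $\Delta$. The constants are uniform, so $Y\in W^{1,\ell'}(\Delta)$.
The traces from adjacent simplices agree on the open $(n-1)$-faces. Hence $Y\in W^{1,\ell'}(M)$.
Thus $k$ annihilates every divergence-free tensor, and the Hahn--Banach theorem gives the claim.

\medskip\noindent\textbf{Step 3. A nondegenerate equation.}
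Put $\check k=k-\frac12(\tr_{g_0}k)g_0$. The map $k\mapsto\check k$ is invertible because $n\neq2$. Define
\[
W^i=g^{jl}\bigl(\Gamma(g)-\Gamma(g_0)\bigr)^i_{jl},\qquad
\mathcal G(g)=G(g)-\tfrac12\bigl(\Lie_Wg-(\dv_gW)g\bigr).
\]
At $g_0$, the linearization of $W$ is $\dv\check k$, and that of $\mathcal G$ is $\frac12\nabla^*\nabla\check k$ plus terms of order zero.
The Bianchi identity holds for $W^{2,\ell}$ metrics by approximation, so
\begin{equation}\label{eq:bianchi}
\dv_g\mathcal G(g)=-\tfrac12\dv_g\bigl(\Lie_Wg-(\dv_gW)g\bigr).
\end{equation}
At $g_0$, the operator on the right is $\frac12(\nabla^*\nabla-\Ric)$ acting on $W$.
It is an isomorphism $W^{1,\ell}\to W^{-1,\ell}$, and it remains one for $g\in\mathfrak B$.
The same holds for $Y\mapsto\dv_g\Lie_Yg$, because $g_0$ has no Killing fields.

For a constant $\Lambda>0$ and $k=g-g_0$, let
\[
\mathcal T(g)=G(g_0)-\Lambda\check k-\Lie_Yg,
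\]
where $Y$ is determined by $\dv_g\mathcal T(g)=0$.
The map $\mathcal T$ is smooth from a $C^1$-neighborhood of $g_0$ to $L^\ell$.
The map $\mathcal F=\mathcal G-\mathcal T:W^{2,\ell}\to L^\ell$ vanishes at $g_0$, and its differential there is Fredholm of index zero.

Suppose that $\dd\mathcal F(k)=0$. Linearizing \eqref{eq:bianchi} gives $\dv\check k=0$, so $\check k$ is orthogonal to all Lie derivatives of $g_0$.
Pairing $\dd\mathcal F(k)$ with $\check k$ gives
\[
\tfrac12\|\nabla\check k\|_{L^2}^2+\Lambda\|\check k\|_{L^2}^2\leq C\|\check k\|_{L^2}^2,
\]
with $C$ independent of $\Lambda$. Fix $\Lambda>C$. Then $k=0$, so $\mathcal F$ is a local diffeomorphism.
In particular, for some $\varepsilon>0$, a local inverse $\mathcal F^{-1}$ maps the $\varepsilon$-ball of $L^\ell$ continuously into $\mathfrak B$.

\medskip\noindent\textbf{Step 4. A fixed point.}
Let $g_1\in\mathfrak B$. By Step 2, there are an admissible $\Omega$ and $T_1\in\ker D_{g_1,\Omega}$ with $\|T_1-\mathcal T(g_1)\|_{L^\ell}<\varepsilon/2$.
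By surjectivity and continuity of $D_{g,\Omega}$, the family of closed subspaces $\ker D_{g,\Omega}$ is lower semicontinuous in $g$.
Michael's theorem \cite{Mi} states that a lower semicontinuous family of nonempty closed convex subsets of a Banach space, over a paracompact base, has a continuous selection through any given point.
The selection through $T_1$ is within $\varepsilon$ of $\mathcal T(g)$ for $g$ near $g_1$.

A finite partition of unity on $\mathfrak B$ now gives a continuous map $T:\mathfrak B\to L^\ell$ and a fixed neighborhood $O$ of $Z$ such that
\[
\dv_gT(g)=0,\qquad T(g)|_O=0,\qquad\|T(g)-\mathcal T(g)\|_{L^\ell}<\varepsilon .
\]
By Schauder's theorem, $g\mapsto\mathcal F^{-1}(T(g)-\mathcal T(g))$ has a fixed point $g\in\mathfrak B$.
It satisfies $\mathcal G(g)=T(g)$, and \eqref{eq:bianchi} gives $W=0$.
On $O$, the metric solves the quasilinear elliptic system $\mathcal G(g)=0$, so it is smooth there.
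Finally $G(g)=0$ on $O$, which means that $g$ is Ricci-flat on $O$. \qed

\begin{thebibliography}{99}
\bibitem{ADM} G. Acosta, R. G. Dur\'an and M. A. Muschietti, Solutions of the divergence operator on John domains, Adv. Math. 206 (2006), 373--401.
\bibitem{BCS} R. Beig, P. T. Chru\'sciel and R. Schoen, KIDs are non-generic, Ann. Henri Poincar\'e 6 (2005), 155--194.
\bibitem{Be} A. L. Besse, \emph{Einstein Manifolds}, Springer, 1987.
\bibitem{BKS} D. E. Blair, T. Koufogiorgos and R. Sharma, A classification of 3-dimensional contact metric manifolds with $Q\varphi=\varphi Q$, Kodai Math. J. 13 (1990), 391--401.
\bibitem{BGM} C. P. Boyer, K. Galicki and P. Matzeu, On eta-Einstein Sasakian geometry, Comm. Math. Phys. 262 (2006), 177--208.
\bibitem{CM} M. C. Chaki and R. K. Maity, On quasi Einstein manifolds, Publ. Math. Debrecen 57 (2000), 297--306.
\bibitem{Co} J.-M. Coron, \emph{Control and Nonlinearity}, American Mathematical Society, 2007.
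\bibitem{Cv} J. Corvino, Scalar curvature deformation and a gluing construction for the Einstein constraint equations, Comm. Math. Phys. 214 (2000), 137--189.
\bibitem{CR} S. Czimek and I. Rodnianski, Obstruction-free gluing for the Einstein equations, arXiv:2210.09663.
\bibitem{De} D. DeTurck, Existence of metrics with prescribed Ricci curvature: local theory, Invent. Math. 65 (1981), 179--207.
\bibitem{DK} D. DeTurck and J. Kazdan, Some regularity theorems in Riemannian geometry, Ann. Sci. \'Ecole Norm. Sup. 14 (1981), 249--260.
\bibitem{Gr} H. Grauert, On Levi's problem and the imbedding of real-analytic manifolds, Ann. of Math. 68 (1958), 460--472.
\bibitem{GJ} R. E. Greene and H. Jacobowitz, Analytic isometric embeddings, Ann. of Math. 93 (1971), 189--204.
\bibitem{IMP} J. Isenberg, D. Maxwell and D. Pollack, A gluing construction for non-vacuum solutions of the Einstein constraint equations, arXiv:gr-qc/0501083.
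\bibitem{LaR} C. Laurent and L. Rosier, Exact controllability of semilinear heat equations in spaces of analytic functions, Ann. Inst. H. Poincar\'e C 37 (2020), 1047--1073.
\bibitem{LR} G. Lebeau and L. Robbiano, Contr\^ole exact de l'\'equation de la chaleur, Comm. Partial Differential Equations 20 (1995), 335--356.
\bibitem{Lo} J. Lohkamp, Metrics of negative Ricci curvature, Ann. of Math. 140 (1994), 655--683.
\bibitem{Ma25} S. Matsuno, Three-dimensional almost contact metric manifolds revisited via the Newman--Penrose formalism, arXiv:2512.22444.
\bibitem{Ma26} S. Matsuno, Three-dimensional noncompact trans-Sasakian $\eta$-Einstein manifolds, arXiv preprint, October 2026.
\bibitem{Mi} E. Michael, Continuous selections I, Ann. of Math. 63 (1956), 361--382.
\bibitem{Na56} J. Nash, The imbedding problem for Riemannian manifolds, Ann. of Math. 63 (1956), 20--63.
\bibitem{Na66} J. Nash, Analyticity of the solutions of implicit function problems with analytic data, Ann. of Math. 84 (1966), 345--355.
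\bibitem{Ni} L. Nirenberg, An abstract form of the nonlinear Cauchy--Kowalewski theorem, J. Differential Geom. 6 (1972), 561--576.
\bibitem{Ns} T. Nishida, A note on a theorem of Nirenberg, J. Differential Geom. 12 (1977), 629--633.
\bibitem{Ol} Z. Olszak, Normal almost contact metric manifolds of dimension three, Ann. Polon. Math. 47 (1986), 41--50.
\bibitem{Ph} A. Phillips, Submersions of open manifolds, Topology 6 (1967), 171--206.
\bibitem{Wa} W. Walter, An elementary proof of the Cauchy--Kowalevsky theorem, Amer. Math. Monthly 92 (1985), 115--126.
\end{thebibliography}

\end{document}
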